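# SELLING A STOCK DRIVEN BY MARKOVIAN NOISE: A SHORT PROOF USING A WEIGHTED MAXIMUM

Claude

*Autonomous unpublished manuscript*

We give a short proof of Dalang and Hongler's solution to the problem of selling a stock whose growth rate alternates between two values at exponential times. We attach a weight to each of the two trends and show that the value function is the expectation of a call payoff on the maximum of the weighted price, taken up to an independent exponential time. One weight is explicit and the other comes from the intermediate value theorem. This gives the optimal rule in all parameter regimes at once, and shows that smooth fit fails exactly when the maximum has an atom at its initial value. The explicit formulas then follow by optional stopping.

**1. Introduction.** Dalang and Hongler [5] determined when to sell a stock, given a fixed cost $a$ and a discount rate $\rho$, if the growth rate of its price switches at rate $\lambda$ between $\mu+\sigma$ and $\mu-\sigma$. They found the critical discount rate, showed that above it one should sell at a threshold that depends on the current trend, and computed the thresholds and the value function. Their answer takes four forms, according to the signs of $\mu-\sigma$ and $\rho-\mu-\sigma$.

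The proof in [5] starts from the general theory of Snell envelopes. It establishes the shape of the stopping region, the order of the thresholds and smooth fit, and then analyzes four systems of boundary conditions. Zhang [12] treats a negative down rate, with possibly unequal switching rates, by constructing a candidate and checking the variational inequalities. Regime-switching put options have also been studied through matrix Wiener–Hopf factorization [8].

We need none of these methods. We find weights $\theta_\pm$ such that, if $T$ is an independent exponential time of rate $\rho$, the value function is

$$E\Big(\sup_{t<T}\theta_{\xi(t)}Y_t-a\Big)^+,$$

where $Y$ is the price and $\xi$ is the trend. The thresholds are $a/\theta_\pm$. Their existence, order and optimality are proved together, before any equation for them is written down. The tools are the strong Markov property, Dynkin's formula, the law of large numbers, optional stopping and the maximal inequality. No result of [5] is used.

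Solving stopping problems through expected suprema is an established idea. With a single weight, it is due to Darling, Liggett and Taylor [6] for random walks and to Mordecki [9] for Lévy processes. General forms appear in [2, 3, 7], and our proof of Theorem 3 is a version of the verification argument of Christensen, Salminen and Ta [4]. The relation between smooth fit and an atom of the extremum is due to Alili and Kyprianou [1] in the Lévy case. What we add is Lemma 2, which produces the representation for the pair $(Y,\xi)$ without computing any distribution. Fixing the weights one state at a time is reminiscent of the computation of Gittins indices in [11].

We keep most of the notation of [5]. Theorem 1 gives the critical rate, Theorem 3 the optimal rule and Proposition 5 the criterion for smooth fit. Theorem 6 contains the four solutions ([5], Theorems 10, 13, 14 and 16), as well as the case $\mu=\sigma$ omitted there. The Black and Scholes limit is taken in Remark 8.

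**2. Setting up the problem.** Fix positive numbers $\lambda,\mu,\sigma,\rho,a$. Let $(\xi(t))$ be a right-continuous Markov chain on $S=\{-1,+1\}$ that changes state at rate $\lambda$, and let $J$ be its first jump time. Subscripts $\pm1$ are abbreviated to $\pm$. Set

$$v_\pm=\mu\pm\sigma,\qquad Y_t=Y_0\exp\int_0^t v_{\xi(r)}\,dr,\qquad X_t=e^{-\rho t}(Y_t-a),\qquad X_\infty=0.$$

We write $P_{y,s}$ for the law under which $Y_0=y>0$ and $\xi(0)=s$. The pair $(Y,\xi)$ is strong Markov, and its law under $P_{y,s}$ is that of $(yY,\xi)$ under $P_{1,s}$. Stopping times refer to the completed natural filtration $(\mathcal F_t)$ of $\xi$ and may be infinite.

PROBLEM. Compute $g(y,s)=\sup_\tau E_{y,s}(X_\tau)$, and find a stopping time that attains the supremum.

We shall use two exponential martingales. Put

$$q=\lambda+\rho,\qquad \Omega=q/v_+,\qquad p(w)=(q-v_+w)(q-v_-w)-\lambda^2 .$$

Since $p(0)>0>p(\Omega)$ and $p$ has degree at most two, it has exactly one root $\Omega_-$ in $]0,\Omega[$. When $\mu>\sigma$, it has a second root $\Omega_+>\Omega$. The symbols $\Omega_+$, $\omega_+$ and $h_+$ are used only in that case. Explicitly,

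$$\Omega_\pm=\frac{q\mu\pm\sqrt{\lambda^2\mu^2+\sigma^2(\rho^2+2\lambda\rho)}}{\mu^2-\sigma^2},$$

except that $\Omega_-=p(0)/(2q\mu)$ when $\mu=\sigma$. Define $\omega_\pm$ by either of the equivalent equations

$$\lambda\omega_\pm=q-v_+\Omega_\pm,\qquad \lambda/\omega_\pm=q-v_-\Omega_\pm. \tag{2.1}$$

The first gives $\omega_+<0<\omega_-$. Comparing the two gives $\omega_-<1/\omega_-$, so $\omega_-<1$.

By (2.1), the functions

$$h_\pm(y,+1)=y^{\Omega_\pm},\qquad h_\pm(y,-1)=\omega_\pm y^{\Omega_\pm}$$

solve

$$v_s\,y\,\frac{\partial h}{\partial y}(y,s)-q\,h(y,s)+\lambda h(y,-s)=0. \tag{2.2}$$

The processes $e^{-\rho t}h_\pm(Y_t,\xi(t))$ are bounded on bounded time intervals, so they are martingales by (2.2) and Dynkin's formula.

**3. The critical discount rate.** Let $\rho_c=\mu-\lambda+\sqrt{\lambda^2+\sigma^2}$, and note that $\rho_c>\mu$. As $p(w)=(q-\mu w)^2-\sigma^2w^2-\lambda^2$ and $q>\mu\Omega_-$, we have

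$$\rho=\mu\Omega_--\lambda+\sqrt{\lambda^2+\sigma^2\Omega_-^2}.$$

The right-hand side is strictly increasing in $\Omega_->0$. Hence $\Omega_--1$ has the same sign as $\rho-\rho_c$.

THEOREM 1. *Fix $y>0$ and $s\in S$.*

(a) *$E_{y,s}(\sup_t|X_t|)<\infty$ if and only if $\rho>\rho_c$.*

(b) *If $\rho<\rho_c$, then $g(y,s)=\sup_tE_{y,s}(X_t)=\infty$. If $\rho\ge\rho_c$, then both quantities are finite.*

PROOF. The martingale $L_t=e^{-\rho t}h_-(Y_t,\xi(t))$ satisfies

$$\omega_-e^{-\rho t}Y_t^{\Omega_-}\le L_t\le e^{-\rho t}Y_t^{\Omega_-}.$$

Let $Z=\sup_te^{-\rho t/\Omega_-}Y_t$. The maximal inequality gives

$$P_{y,s}\{Z>z\}\le \omega_-^{-1}(y/z)^{\Omega_-}.$$

If $\rho>\rho_c$, then $\Omega_->1$, so $Z$ is integrable and $|X_t|\le Z+a$.

Now let $L^c$ be the martingale $L$ that corresponds to the discount rate $\rho_c$. Its exponent is $1$, so for some $c>0$,

$$c\,e^{-\rho_ct}Y_t\le L^c_t\le e^{-\rho_ct}Y_t.$$

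The law of large numbers gives $t^{-1}\log Y_t\to\mu<\rho_c$, so $L^c_t\to0$ a.s. Since $L^c$ has constant positive mean, its supremum cannot be integrable. For $\rho\le\rho_c$, we have $|X_t|\ge L^c_t-a$, and (a) follows.

If $\rho<\rho_c$, then $E_{y,s}(X_t)\ge e^{(\rho_c-\rho)t}L_0^c-a\to\infty$. If $\rho\ge\rho_c$, then $X_t\le L^c_t/c$, and optional stopping gives $g(y,s)\le y/c$. $\square$

**4. Construction of an optimal stopping time.** From now on, we work under the standing hypothesis of [5].

ASSUMPTION A. $\rho>\rho_c$.

Thus $\Omega>\Omega_->1$, and in particular $q>v_+$. Let $T$ be exponential with rate $\rho$ and independent of $\xi$. For weights $\theta_-,\theta_+\ge0$, define

$$M=\sup_{0\le t<T}\theta_{\xi(t)}Y_t,\qquad m_s=E_{1,s}(M).$$

These means are finite, because $\sup_{t<T}Y_t\le Ze^{\rho T/\Omega_-}$ and the two factors are independent and integrable.

For a stopping time $\tau$, set $M^\tau=\sup_{\tau\le t<T}\theta_{\xi(t)}Y_t$ on $\{\tau<T\}$. This event has conditional probability $e^{-\rho\tau}$ given $\mathcal F_\tau$. Given $\mathcal F_\tau$ and this event, $M^\tau$ is distributed as $M$ under $P_{Y_\tau,\xi(\tau)}$, by the strong Markov property and the lack of memory of $T$. By scaling, its conditional mean is $m_{\xi(\tau)}Y_\tau$.

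LEMMA 2. *Let $\theta_+=(1-v_+/\rho)^+$. There is $\theta_-\in\,]\theta_+,1[$ such that, for both $s\in S$,*

$$m_s\ge1,\qquad\text{with equality if }\theta_s>0. \tag{4.1}$$

PROOF. By dominated convergence, $m_-$ is a continuous function of $\theta_-$. We examine it at the two endpoints, working under $P_{1,-1}$.

If $\theta_-=1$, then $M\ge1$. Moreover, $M>1$ with positive probability, since the price may rise above $1$ and the trend may then turn down before $T$. So $m_->1$.

If $\theta_-=\theta_+$, then $m_-<1$. This is obvious when $\theta_+=0$. Otherwise, $M<\theta_+e^{v_+T}$ a.s., and the right-hand side has mean $\theta_+\rho/(\rho-v_+)=1$.

We can therefore choose $\theta_-\in\,]\theta_+,1[$ with $m_-=1$.

Under $P_{1,+1}$, the price equals $e^{v_+t}$ up to time $J$. On $\{T<J\}$, we have $M=\theta_+e^{v_+T}$. On $\{J<T\}$, the weight increases at time $J$, so $M=M^J$, whose conditional mean is $m_-Y_J=e^{v_+J}$. Consequently,

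$$m_+=\int_0^\infty(\rho\theta_++\lambda)\,e^{-qt}e^{v_+t}\,dt=\frac{\lambda+(\rho-v_+)^+}{\lambda+\rho-v_+}.$$

This is at least $1$, and it equals $1$ when $\theta_+>0$. $\square$

Fix these weights and set $u_s=a/\theta_s$. Then

$$a<u_-<u_+,\qquad u_+=\begin{cases}a\rho/(\rho-v_+),&\text{if }\rho>v_+,\\ +\infty,&\text{if }\rho\le v_+.\end{cases} \tag{4.2}$$

THEOREM 3. *The stopping time $\tau^o=\inf\{t\ge0:Y_t\ge u_{\xi(t)}\}$ is optimal, and*

$$g(y,s)=E_{1,s}\big((yM-a)^+\big). \tag{4.3}$$

PROOF. For every stopping time $\tau$, (4.1) gives

$$\begin{aligned}E_{y,s}(X_\tau)&\le E_{y,s}\big(e^{-\rho\tau}(m_{\xi(\tau)}Y_\tau-a);\,\tau<\infty\big)\\&=E_{y,s}(M^\tau-a;\,\tau<T)\ \le\ E_{y,s}\big((M-a)^+\big).\end{aligned} \tag{4.4}$$

Take $\tau=\tau^o$, which is the first time that $\theta_{\xi(t)}Y_t\ge a$. By right continuity, this inequality holds at $\tau^o$ when $\tau^o<\infty$. Then $\theta_{\xi(\tau^o)}>0$, so $m_{\xi(\tau^o)}=1$ and the first inequality in (4.4) is an equality.

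The second is also an equality, because $M=M^{\tau^o}\ge a$ on $\{\tau^o<T\}$ and $M\le a$ on $\{\tau^o\ge T\}$. Scaling now gives (4.3). $\square$

**5. The stopping region and smooth fit.** The qualitative properties of $g$ can be read from (4.3), together with the fact that $M\ge\theta_s$ under $P_{1,s}$.

PROPOSITION 4. *The function $g(\cdot,s)$ is nonnegative, nondecreasing, convex and continuous. It equals $y-a$ for $y\ge u_s$ and exceeds $y-a$ for $y<u_s$. The time $\tau^o$ is the smallest optimal stopping time.*

PROOF. The first assertion is immediate from (4.3), which can also be written

$$g(y,s)-(y-a)=y(m_s-1)+E_{1,s}\big((a-yM)^+\big).$$

Both terms on the right are nonnegative, and both vanish if $y\ge u_s$. If $y<u_s$, then $yM<a$ on $\{T<J\wedge\varepsilon\}$ for small $\varepsilon>0$, so the second term is positive.

For the same reason, $M^\tau<a$ with positive conditional probability on $\{\tau<\tau^o\wedge T\}$. The last inequality in (4.4) is therefore strict whenever $P_{y,s}\{\tau<\tau^o\}>0$. $\square$

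We say that smooth fit holds at a finite threshold $u_s$ if the left derivative of $g(\cdot,s)$ at $u_s$ is $1$.

PROPOSITION 5. *Smooth fit holds at a finite threshold $u_s$ if and only if $v_s>0$. Thus it holds at $u_+$ whenever $u_+<\infty$, and it holds at $u_-$ exactly when $\mu>\sigma$.*

PROOF. By (4.3), dominated convergence and $m_s=1$, the left derivative at $u_s$ is

$$E_{1,s}(M;\,M>\theta_s)=1-\theta_s\,P_{1,s}\{M=\theta_s\}.$$

If $v_s>0$, the price starts by increasing, so $M>\theta_s$ a.s. If $v_s\le0$, then $M=\theta_s$ on $\{T<J\}$, which has positive probability. $\square$

**6. Formulas for the value function.** It remains to compute the expected reward of $\tau^o$. With $u_+$ as in (4.2), set

$$b=\frac{\lambda}{q-v_+},\qquad C=\begin{cases}\dfrac{1-b}{\Omega\,u_+^{\Omega-1}},&\text{if }\rho>v_+,\\[2mm] 0,&\text{if }\rho\le v_+,\end{cases}$$

and

$$U(y)=by-\frac{a\lambda}{q}+Cy^\Omega,\qquad \ell(y)=\begin{cases}(y-a)/\omega_-,&\text{if }\mu\le\sigma,\\ \big(q(y-a)-v_-y\big)/\lambda,&\text{if }\mu>\sigma.\end{cases}$$

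THEOREM 6. *Under Assumption A, the value function and the threshold $u_-$ are determined as follows.*

(a) *For $y\ge u_s$, $g(y,s)=y-a$. For $u_-\le y<u_+$, $g(y,+1)=U(y)$.*

(b) *On $]0,u_-]\times S$, if $\mu\le\sigma$, then*

$$g=C_-h_-,\qquad C_-=\frac{u_--a}{\omega_-u_-^{\Omega_-}},$$

*and if $\mu>\sigma$, then*

$$g=C_-h_-+C_+h_+,\qquad C_\pm=\frac{u_--\Omega_\mp(u_--a)}{\omega_\pm(\Omega_\pm-\Omega_\mp)\,u_-^{\Omega_\pm}}.$$

(c) *The threshold $u_-$ is the smallest positive solution of*

$$U(u)=\ell(u). \tag{6.1}$$

*If $\rho\le v_+$, this equation is linear and has one solution. If $\rho>v_+$, it has exactly two positive solutions, one on each side of $u_+$.*

PROOF. (a) The first statement is in Proposition 4. Starting from $(y,+1)$ with $u_-\le y<u_+$, we have $\tau^o=J\wedge t_+$, where $ye^{v_+t_+}=u_+$. Therefore,

$$\begin{aligned}g(y,+1)&=\int_0^{t_+}\lambda e^{-qt}(ye^{v_+t}-a)\,dt+e^{-qt_+}(u_+-a)\\&=by-\frac{a\lambda}{q}+\Big(\frac{y}{u_+}\Big)^{\Omega}\Big((1-b)u_+-\frac{a\rho}{q}\Big).\end{aligned}$$

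When $u_+=\infty$, we have $t_+=\infty$ and the last term on each line is absent. Otherwise, $a\rho=(\rho-v_+)u_+=(1-b)(q-v_+)u_+$, so the final parenthesis equals $(1-b)u_+/\Omega$. In both cases, $g(y,+1)=U(y)$.

(b) Let $y<u_-$ and $\eta=\inf\{t:Y_t=u_-\}$. The identity

$$f(y,s)=E_{y,s}\big(e^{-\rho\eta}f(u_-,\xi(\eta));\,\eta<\infty\big) \tag{6.2}$$

holds for $f=g$ by the strong Markov property, since $\eta\le\tau^o$. It holds for $f=h_\pm$ by optional stopping, since these functions are bounded on $]0,u_-]\times S$.

CASE 1. $\mu\le\sigma$. The price rises only during up trends, and a.s. the trend does not change at the exact time $\eta$, because the holding times have a density. So $\xi(\eta)=+1$ a.s. on $\{\eta<\infty\}$. By (6.2) and (a),

$$g=U(u_-)\,u_-^{-\Omega_-}\,h_-\qquad\text{on }]0,u_-[\,\times S.$$

Continuity of $g(\cdot,-1)$ at $u_-$ gives $\omega_-U(u_-)=u_--a$. This proves the formula for $C_-$ and shows that $u_-$ solves (6.1).

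CASE 2. $\mu>\sigma$. Since $\omega_+\ne\omega_-$, some combination $h=C_-h_-+C_+h_+$ agrees with $g$ at both points $(u_-,\pm1)$. By (6.2), $h=g$ on $]0,u_-]\times S$. Hence, by (a) and Proposition 5,

$$h(u_-,-1)=u_--a,\qquad \frac{\partial h}{\partial y}(u_-,-1)=1,\qquad h(u_-,+1)=U(u_-).$$

The first two equations are linear in $C_\pm$ and give the stated values. Substituting all three into (2.2) at $(u_-,-1)$ yields

$$v_-u_--q(u_--a)+\lambda U(u_-)=0,$$

so $u_-$ again solves (6.1).

(c) The function $U-\ell$ vanishes at $u_-$. It is positive at $0$, because $U(0)>-a>\ell(0)$. If $\rho\le v_+$, it is affine, so $u_-$ is its only zero.

If $\rho>v_+$, then $b<1$ and $C>0$. As $\Omega>1$, the function $U-\ell$ is strictly convex and tends to $+\infty$. It is negative at $u_+$. Indeed, $U(u_+)=u_+-a$ by continuity of $g$, while

$$\ell(u_+)-(u_+-a)=\begin{cases}(\omega_-^{-1}-1)(u_+-a)>0,&\text{if }\mu\le\sigma,\\ 2\sigma u_+/\lambda>0,&\text{if }\mu>\sigma,\end{cases}$$

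where the second line uses $\rho(u_+-a)=v_+u_+$. So $U-\ell$ has exactly one positive zero on each side of $u_+$. By (4.2), $u_-$ is the smaller one. $\square$

REMARK 7 (The four cases). We check that (6.1) gives the thresholds as they are written in [5]. For $\mu\le\sigma$, it reads

$$(1-b\omega_-)\,u-C\omega_-u^\Omega=a\Big(1-\frac{\lambda\omega_-}{q}\Big).$$

Dividing by $1-b\omega_-=v_+(\Omega_--1)/(q-v_+)>0$ gives the formula of Theorem 10 of [5] when $C=0$, and the equation of Theorem 13 when $C>0$.

For $\mu>\sigma$, it reads

$$\Big(\frac{q-v_-}{\lambda}-b\Big)u-Cu^\Omega=a\Big(\frac q\lambda-\frac\lambda q\Big). \tag{6.3}$$

The coefficient of $u$ is $p(1)/(\lambda(q-v_+))>0$. Put $K=\omega_+\omega_-(\Omega_+-\Omega_-)\ne0$. The second equation in (2.1) gives, for every $x$,

$$\omega_+(\Omega_+-x)-\omega_-(\Omega_--x)=K(q-v_-x)/\lambda.$$

Taking $x=0$ and $x=1$, we see that the constants in (8.18) and (8.19) of [5] are

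$$N=K\Big(\frac q\lambda-\frac\lambda q\Big),\qquad D=K\Big(\frac{q-v_-}{\lambda}-b\Big).$$

So (6.3) is $u-(CK/D)u^\Omega=aN/D$. This is the formula of Theorem 14 of [5] when $C=0$, and the equation of Theorem 16 when $C>0$.

When $\rho\le\mu+\sigma$, the two explicit thresholds can be written together as

$$u_-=a\,\frac{q-v_+}{q}\prod_{w>0:\ p(w)=0}\frac{w}{w-1}. \tag{6.4}$$

REMARK 8 (The diffusion limit). Let $\sigma=\sigma_0\sqrt\lambda$ and $\rho>\mu+\sigma_0^2/2$, and let $\lambda\to\infty$. Then $\rho_c\to\mu+\sigma_0^2/2$. For large $\lambda$, Assumption A holds, $\mu<\sigma$ and $\rho<v_+$. The formulas above give

$$\Omega_-\to\Omega_0=\frac{-\mu+\sqrt{\mu^2+2\rho\sigma_0^2}}{\sigma_0^2},\qquad \omega_-\to1,\qquad b\to1,$$

and (6.4) gives $u_-\to u_0=a\Omega_0/(\Omega_0-1)$. By Theorem 6, both functions $g(\cdot,\pm1)$ converge to $(u_0-a)(y/u_0)^{\Omega_0}$ for $y\le u_0$, and to $y-a$ for $y\ge u_0$. This is the classical value function for the price $y\exp(\mu t+\sigma_0B_t)$, where $B$ is a standard Brownian motion ([10], Chapter 10).
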